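# The optimal contribution of a twist region to the hyperbolic volume of a link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agol and D. Thurston, Dasbach and Tsvietkova, and Adams bounded the volume of a hyperbolic link by a sum over the twist regions of a diagram. We determine, for every $n$, the best possible coefficient $V_n$ of a twist region with $n$ crossings in such a bound. It is strictly smaller than the previously known coefficient for every $n\ge3$. The bound holds for all hyperbolic links, and every coefficient is optimal already for alternating links.

## 1. Introduction

Let $\Lambda(x)=-\int_0^x\log|2\sin y|\,dy$. Let $v_{\rm tet}=1.01494\ldots$ and $v_{\rm oct}=3.66386\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. A *twist of length $n$* in a link diagram is an alternating chain of $n$ crossings joined by $n-1$ bigons. A *twist region* is a maximal twist.

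### Previous results

Let $K$ be a hyperbolic link with a diagram whose twist regions have lengths $n_1,\dots,n_t$.

- Agol and D. Thurston [L, Appendix] proved $\operatorname{Vol}(S^3-K)\le10v_{\rm tet}(t-1)$, and showed that $10v_{\rm tet}$ is optimal if the lengths are unrestricted. Egorov and Vesnin [EV] replaced $t-1$ by $t-1.4$ for $t>8$.
- Dasbach and Tsvietkova [DT1, DT2] lowered the coefficients of twist regions of lengths $1,2,3$ to $4v_{\rm tet},6v_{\rm tet},8v_{\rm tet}$.
- The best known coefficients are due to Adams [A, Theorem 3.1]. For reduced, twist-reduced alternating diagrams with $t\ge3$ and at least five crossings, other than the Borromean rings, he proved
$$\operatorname{Vol}(S^3-K)<\sum_jA_{n_j}-a. \tag{1}$$
Here $A_n=(4n+4)\Lambda\big(\tfrac{\pi}{2n+2}\big)$ for $n\le4$, and $A_n=10v_{\rm tet}$ for $n\ge5$. The constant $a$ is $15.4972$, $11v_{\rm tet}$, $10.088$, $10.2873$ or $12.111$ according as $\max n_j$ is $1$, $2$, $3$, $4$ or at least $5$.

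The coefficient $A_1=v_{\rm oct}$ is known to be optimal [CKP].

### New results

Write $\mathcal L(\alpha,\beta,\gamma)=\Lambda(\alpha)+\Lambda(\beta)+\Lambda(\gamma)$. For $\theta=(\theta_0,\dots,\theta_{n+1})\in\mathbb R^{n+2}$ and $1\le k\le n$ put
$$\alpha_k=\theta_{k-1}-2\theta_k+\theta_{k+1},\qquad \beta_k=2\theta_k,\qquad \gamma_k=\pi-\theta_{k-1}-\theta_{k+1}.$$
Put also $\sigma_0=\theta_0-\theta_1$ and $\sigma_n=\theta_{n+1}-\theta_n$, and define
$$W_n(\theta)=2\sum_{k=1}^n\mathcal L(\alpha_k,\beta_k,\gamma_k)+\mathcal L(\sigma_0,\sigma_0,\pi-2\sigma_0)+\mathcal L(\sigma_n,\sigma_n,\pi-2\sigma_n).$$
This function is concave on the compact polytope $\Theta_n$ where all the displayed angles are nonnegative. Set
$$V_n=\max_{\Theta_n}W_n .$$

**Theorem 1.** *Let $K$ be a hyperbolic link with a diagram whose crossings are partitioned into twists of lengths $n_1,\dots,n_t$. Then*
$$\operatorname{Vol}(S^3-K)\le\sum_{j=1}^tV_{n_j}-\max_jV_{n_j}.$$
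*The sequence $V_n$ is strictly increasing, $V_1=v_{\rm oct}$, $V_2=6v_{\rm tet}$, and $V_n<A_n$ for every $n\ge3$.*

**Theorem 2.** *Fix $n\ge1$. For all large even $N$ there is a hyperbolic link $K_N$ with $\operatorname{Vol}(S^3-K_N)\ge N^2V_n$ that has a prime, twist-reduced alternating diagram with $nN^2+O(N)$ crossings and $N^2+O(N)$ twist regions of length exactly $n$.*

*Consequently, if a bound $\operatorname{Vol}\le\sum_j\phi(n_j)+C$ with $\phi(m)=O(m)$ holds for all prime, twist-reduced alternating diagrams of hyperbolic links, then $\phi(n)\ge V_n$ for every $n$.*

The table compares the coefficients. Its entries are numerical approximations and are not used in the proofs.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Dasbach–Tsvietkova | 4.060 | 6.090 | 8.120 | 10.149 | 10.149 | 10.149 |
| Adams, $A_n$ | 3.664 | 6.090 | 7.855 | 9.238 | 10.149 | 10.149 |
| optimal, $V_n$ | 3.664 | 6.090 | 7.555 | 8.429 | 8.955 | 9.283 |

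The gain over (1) is linear in the number of twist regions of length at least $3$. In Section 7 we also sharpen the additive term. The resulting bound is strictly smaller than (1) for *every* diagram covered by (1) that has a twist of length at least $3$. We do not claim that the additive term is optimal. When all twists have length at most $2$, Adams's additive constant can be better than ours.

Theorem 1 also improves the colored Jones bounds. Let $K$ be a prime, non-split, non-torus alternating link. In the notation of [DT1] for the first three and last three coefficients of its colored Jones polynomials, put
$$t=b_2+\beta_2,\qquad g=(c_2+\gamma_2)-(c_3+\gamma_3)-t.$$
Let $c$ be the span of the Jones polynomial. Let $\widehat V$ be the least concave function on $[2,\infty)$ with $\widehat V(n)\ge V_n$ for all integers $n\ge2$.

**Corollary 3.** *If $g\ge1$, then*
$$\operatorname{Vol}(S^3-K)\le(t-g)v_{\rm oct}+(g-1)\,\widehat V\Big(\frac{c-t+g}{g}\Big).$$
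*Moreover $\widehat V<10v_{\rm tet}$ everywhere.*

Adams's improvement [A] of the colored Jones bound of [DT1] is $(t-g)v_{\rm oct}+10g\,v_{\rm tet}-10.088$, which is always larger.

**Method.** We write the volume as a sum of signed contributions, one for each twist. A contribution is a function $F_n$ of three complex parameters. We show that at a global maximum of $F_n$ the twist can be glued to mirror copies of itself, giving a representation of the group of a doubly periodic link. The volume inequality for representations then identifies the maximum as $V_n$.

## 2. Preliminaries

### Ideal tetrahedra

We represent points of $\mathbb{CP}^1$ by nonzero vectors in $\mathbb C^2$, and write $\langle\cdot,\cdot\rangle$ for the determinant. The *shape* of an ordered quadruple $(u,d,p,q)$ is
$$z=\frac{\langle u,p\rangle\langle d,q\rangle}{\langle u,q\rangle\langle d,p\rangle}.$$
It equals $(q-d)/(p-d)$ when $u=\infty$. The signed volume of the quadruple is $[u,d,p,q]=D(z)$, where $D$ is the Bloch–Wigner function. It is $0$ if two of the points coincide.

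We use the following standard facts [T, Z]. The signed volume is alternating, Möbius invariant, continuous in each vertex separately, and at most $v_{\rm tet}$ in absolute value. It satisfies the cocycle identity
$$[u,d,p,q]=[f,d,p,q]-[f,u,p,q]+[f,u,d,q]-[f,u,d,p]. \tag{2}$$
The function $D$ is continuous on $\mathbb{CP}^1$, is positive exactly on the open upper half-plane $\mathbb U$, and satisfies $D(1/z)=D(\bar z)=-D(z)$. With $\eta(x,y)=\log|x|\,d\arg y-\log|y|\,d\arg x$, we have
$$dD(z)=\eta(z,1-z),\qquad \Delta D(z)=-\frac{2\operatorname{Im}z}{|z|^2|1-z|^2}. \tag{3}$$

The *parameters* of a shape $z$ are $z$, $z'=1/(1-z)$ and $z''=1-1/z$. For $z\in\mathbb U$ their arguments $\alpha,\beta,\gamma$ are the dihedral angles, and $D(z)=\mathcal L(\alpha,\beta,\gamma)$.

The function $\mathcal L$ is strictly concave on positive triples with sum $\pi$. Also $\mathcal L(\alpha,\beta,\gamma)\le2\Lambda(\alpha/2)$, with equality for a positive triple only if $\beta=\gamma$. Hence, if we choose one angle in each of $m$ tetrahedra and these angles sum to $s$, then
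$$\text{their total volume is at most }2m\Lambda\big(s/(2m)\big). \tag{4}$$
The right side increases for $s\le m\pi/3$ and decreases for $m\pi/3\le s\le m\pi$.

We will need the following values, rounded to four places. Recall that $\Lambda(\pi-x)=-\Lambda(x)$.

| $x$ | 10° | 15° | 18° | 20° | 25° | 30° | 40° | 42° | 50° | 60° | 70° | 80° |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\Lambda$ | .3585 | .4322 | .4619 | .4769 | .5004 | .5075 | .4842 | .4747 | .4241 | .3383 | .2348 | .1201 |

### Colorings

A *coloring* of a diagram or tangle consists of the following data (compare [IK]).

- Each cooriented edge $e$ carries a parabolic $x_e\in\mathrm{PSL}_2\mathbb C$, with fixed point $p_e$. Reversing the coorientation inverts $x_e$, and the Wirtinger relations hold.
- Each region $X$ carries a point $d_X\in\mathbb{CP}^1$. Crossing $e$ in the positive direction changes $d_X$ to $x_ed_X$.
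- There is one further point $u\in\mathbb{CP}^1$.

Consider a corner of a region $X$, between edges $e,e'$ in clockwise order around the crossing. We assign to it the tetrahedron $(u,d_X,p_e,p_{e'})$. The *volume of the coloring* is the sum of the signed volumes of all corners. Complex conjugation changes its sign, and so does reflecting the colored picture in a line of the plane.

These tetrahedra are those of the standard triangulation with four tetrahedra per crossing ([W], [A, §4]). Faces $(u,d,p)$ are glued along edges of the diagram. Faces $(u,p,q)$ are glued across under-edges, and faces $(d,p,q)$ are glued across over-edges $e$ by $x_e$. The triangulation has two vertices off the link, one above and one below the diagram. For a diagram on a torus, these are the two ends of $T^2\times\mathbb R$. A coloring gives a representation of the link group, together with an equivariant map from the lifted vertices to $\mathbb{CP}^1$.

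We use two known results. Here $\|\cdot\|$ denotes simplicial volume relative to the boundary.

**(F1)** Color the edges of a diagram of a hyperbolic link $K\subset S^3$ using the holonomy representation. Choose $u$ and the color of one region arbitrarily. Then the volume of the coloring is $\pm\operatorname{Vol}(S^3-K)$.

This is the usual straightening formula; see [IK]. One places the two extra vertices in $\mathbb H^3$, straightens, and lets them tend to generic ideal points. Separate continuity then gives all choices.

**(F2)** (Francaviglia [F].) Let $M$ be an ideally triangulated orientable 3-manifold with torus cusps. Take a representation $\pi_1M\to\mathrm{PSL}_2\mathbb C$ and an equivariant map from the lifted ideal vertices to $\mathbb{CP}^1$. Then the sum of the signed volumes of the tetrahedra has absolute value at most $v_{\rm tet}\|M\|$. Degenerate tetrahedra are allowed.

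We also use that simplicial volume is multiplicative under finite covers, does not increase under Dehn filling, and equals $\operatorname{Vol}/v_{\rm tet}$ for hyperbolic manifolds [T, Chapter 6].

## 3. The volume of a colored twist

Draw a twist of length $n$ vertically, with crossings $1,\dots,n$ from top to bottom. After a reflection we may assume that the overstrands run from northeast to southwest. Let $d_1,d_2,d_3,d_4$ be the colors of the left, top, right and bottom regions. We call the left and right regions the *sides* of the twist, and the other two its *ends*.

Coorient all edges from left to right. The two edges just above crossing $k$ carry parabolics $x_{k-1},x_k$. The two just below carry $x_k,x_{k+1}$, where $x_{k+1}=x_kx_{k-1}x_k^{-1}$.

Write $x_k(v)=v+\langle v,p_k\rangle p_k$. The vector $p_k$ is determined up to sign, and we choose $p_{k+1}=-x_kp_{k-1}$. Then $\tau=\langle p_k,p_{k-1}\rangle$ is independent of $k$, and
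$$p_{k+1}=\tau p_k-p_{k-1}. \tag{5}$$
If $\tau=0$, all $p_k$ coincide in $\mathbb{CP}^1$ and the volume is $0$. Assume $\tau\ne0$, and extend (5) to all $k\in\mathbb Z$. Let $h\in\mathrm{SL}_2\mathbb C$ be defined by $hp_k=p_{k+1}$. Then $x_{k+1}x_k=-h^2$, so we may take
$$d_2=x_0d_1,\qquad d_3=-h^2d_1,\qquad d_4=x_nd_1.$$

Put $a_k=\langle u,p_k\rangle$ and $b_k=\langle d_1,p_{k-1}\rangle$. Both sequences satisfy the recurrence (5). Every pair of nonzero solutions, for every $\tau\neq0$, comes from a coloring. We have
$$\langle d_3,p_k\rangle=-b_{k-1},\qquad \langle x_kd_1,p_k\rangle=b_{k+1},\qquad\langle x_kd_1,p_{k+1}\rangle=-b_k.$$
So the left, right, top and bottom corners at crossing $k$ have shapes $z_k$, $w_k$, $e_{k-1}$ and $1/e_k$, where
$$z_k=\frac{a_kb_k}{a_{k-1}b_{k+1}},\qquad w_k=\frac{a_kb_k}{a_{k+1}b_{k-1}},\qquad e_k=-\frac{a_kb_k}{a_{k+1}b_{k+1}}.$$
The two corners of each bigon cancel. The volume of the colored twist is therefore
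$$F_n=D(e_0)+D(1/e_n)+\sum_{k=1}^n\big(D(z_k)+D(w_k)\big). \tag{6}$$
It depends only on $\tau$, $r=a_1/a_0$ and $s=b_1/b_0$. It is unchanged when $a$ and $b$ are interchanged.

### Two other expressions for $F_n$

Let $E=[u,d_2,p_0,p_1]+[u,d_4,p_{n+1},p_n]$ be the sum of the two end terms. The side terms are $D(z_k)=[u,d_1,p_k,p_{k-1}]$ and $D(w_k)=[u,d_3,p_k,p_{k+1}]$. By (2),
$$D(z_{k+1})+D(w_k)=[d_1,d_3,p_k,p_{k+1}]+[u,d_1,d_3,p_k]-[u,d_1,d_3,p_{k+1}].$$
Summing gives an expression with $n+5$ tetrahedra:
$$F_n=E+D(z_1)+D(w_n)+[u,d_1,d_3,p_1]+[u,d_3,d_1,p_n]+\sum_{k=1}^{n-1}[d_1,d_3,p_k,p_{k+1}]. \tag{7}$$

Next, let $f\in\mathbb{CP}^1$ be a fixed point of $h$, and put
$$G_k=[f,u,p_k,p_{k+1}]+[f,d_1,p_{k-1},p_k]+[f,p_k,u,d_1]+[f,p_{k+1},d_3,u].$$
Apply (2) to both side terms, and use $[f,d_3,p_k,p_{k+1}]=[f,d_1,p_{k-2},p_{k-1}]$. This gives $D(z_k)+D(w_k)=G_{k-1}-G_k$. We obtain an expression with ten tetrahedra:
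$$F_n=E+G_0-G_n. \tag{8}$$
These correspond to the ten tetrahedra of Agol and Thurston, with the cusp of the crossing circle replaced by $f$. As identities between signed volumes, (6)–(8) hold for all $u$ and $d_1$.

### Boundary invariants

Put $C_i=\tau\langle u,d_i\rangle$. The identity
$$\tau\langle v,v'\rangle=\langle v,p_k\rangle\langle v',p_{k-1}\rangle-\langle v,p_{k-1}\rangle\langle v',p_k\rangle \tag{9}$$
gives, for every $k$,
$$\begin{aligned}C_1&=a_kb_k-a_{k-1}b_{k+1},& C_2&=a_0b_0+a_1b_1,\\ C_3&=a_kb_k-a_{k+1}b_{k-1},& C_4&=a_nb_n+a_{n+1}b_{n+1}.\end{aligned}$$
Let $Z_i$ be the product of the shapes of the corners in the $i$-th region:
$$Z_1=\frac{a_nb_1}{a_0b_{n+1}},\qquad Z_2=e_0,\qquad Z_3=\frac{a_1b_n}{a_{n+1}b_0},\qquad Z_4=\frac1{e_n}.$$
Then $Z_1Z_2Z_3Z_4=1$.

Call a coloring *regular* if $\tau$, all $C_i$, and all $a_k,b_k$ with $k\in\{0,1,n,n+1\}$ are nonzero. Call a regular coloring *balanced* if
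$$|Z_1|=|Z_2|=|Z_3|=|Z_4|=1\qquad\text{and}\qquad|C_1|=|C_2|=|C_3|=|C_4|.$$

Since $z_k=a_kb_k/(a_kb_k-C_1)$, and similarly for $w_k$, the function $F_n$ is continuous at regular colorings. For fixed edge colors with $\tau\neq0$, a generic pair $(u,d_1)$ is regular. Here and below, *generic* means outside a proper algebraic subset. By separate continuity in $u$ and $d_1$, the supremum of $F_n$ over all colorings equals its supremum over generic ones. By conjugation it also equals $\sup|F_n|$.

**Lemma 4.** *At generic colorings, $dF_n=\sum_{i=1}^3\eta(Z_i,C_i/C_4)$.*

*Proof.* The form $\eta$ is antisymmetric, bimultiplicative and insensitive to signs. If $z=x/y$ and $x-y=\pm C$, then (3) gives $dD(z)=\eta(z,C)+\eta(y,x)$. Apply this to each term of (6).

The terms $\eta(z,C)$ add up to $\sum_{i=1}^4\eta(Z_i,C_i)$. With $\omega_k=a_kb_k$, the remaining terms add up to
$$\eta(\omega_1,\omega_0)+\eta(\omega_n,\omega_{n+1})+\sum_{k=1}^n\eta(\omega_{k-1}\omega_{k+1},\omega_k),$$
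which telescopes to $0$. Now use $Z_1Z_2Z_3Z_4=1$. ∎

## 4. The constants $V_n$

This section uses the volume maximization method of Casson and Rivin [R], in coordinates modeled on those of Guéritaud and Futer [GF].

We have $\sum_k\alpha_k=\sigma_0+\sigma_n$. So the $2n+2$ angles $\alpha_k$ (each taken twice), $\pi-2\sigma_0$ and $\pi-2\sigma_n$ sum to $2\pi$. By (4),
$$V_n\le(4n+4)\Lambda\Big(\frac\pi{2n+2}\Big). \tag{10}$$
For $n=1$ and $n=2$, equality holds at the interior points $(\frac{3\pi}8,\frac\pi8,\frac{3\pi}8)$ and $(\frac\pi2,\frac\pi6,\frac\pi6,\frac\pi2)$. Hence $V_1=v_{\rm oct}$ and $V_2=6v_{\rm tet}$.

For $n\ge3$, (10) is strict. Indeed, equality would force $\alpha_k=\pi/(n+1)$ and $\beta_k=\gamma_k$ for all $k$. Then $\theta_1=\theta_2=\theta_3$, so $\alpha_2=0$, a contradiction.

Evaluating $W_n$ at the points, given in degrees,
$$(100,40,20,40,100),\qquad(110,50,20,20,50,110),\qquad(115,50,25,20,25,50,115)$$
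yields
$$V_3>7.49>7v_{\rm tet},\qquad V_4>8.29>8v_{\rm tet},\qquad V_5>8.89. \tag{11}$$

**Lemma 5.** *The sequence $V_n$ is strictly increasing, and $W_n$ has a maximizer at which all angles are positive.*

*Proof.* All angles are positive at $\theta_k=\frac\pi4+\varepsilon(k-\frac{n+1}2)^2$ for small $\varepsilon>0$. Move from a maximizer toward this point. A triple with exactly one zero angle contributes $+\infty$ to the initial derivative, and every other triple contributes a finite amount. So at a maximizer, any triple containing a zero is *flat*, that is, a permutation of $(0,0,\pi)$.

We use induction on $n$. The cases $n=1,2$ were settled above, so let $n\ge3$.

Take a maximizer for $n-1$ with positive angles. Its smallest entry $\theta_j$ has $1\le j\le n-1$. Repeating that entry gives a point of $\Theta_n$. Put $\psi(x)=\mathcal L(x,\beta_j,\pi-\beta_j-x)$. The only change in the sum is that $\psi(x+y)$ becomes $\psi(x)+\psi(y)$, where $x=\theta_{j-1}-\theta_j$ and $y=\theta_{j+1}-\theta_j$. Since $\psi$ is strictly concave and $\psi(0)=0$, the value strictly increases if $x,y>0$. Otherwise the value is unchanged, but the new point has a triple with exactly one zero and so is not a maximizer. Thus $V_n>V_{n-1}$.

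By concavity, $W_n$ has a maximizer that is symmetric under $k\mapsto n+1-k$. Note that $\theta_1,\dots,\theta_n\in[0,\pi/2]$. The $k$-th triple is flat exactly when $\theta_k\in\{0,\pi/2\}$, and in that case $\theta_{k-1}+\theta_{k+1}\in\{0,\pi\}$.

Suppose a triple with $2\le k\le n-1$ is flat. Then both its neighbors are flat, and by propagation all $n$ triples are flat. This gives $V_n\le2v_{\rm tet}$, which is false. In particular $0<\theta_2<\pi/2$.

Suppose the first triple is flat. Then $\theta_0+\theta_2=\pi$, so $\theta_1\ge\theta_0-\pi/2>0$. Hence $\theta_1=\pi/2$ and $\theta_1-\theta_2=\sigma_0$. Deleting $\theta_0$ gives a point of $\Theta_{n-1}$ with the same value, contradicting $V_n>V_{n-1}$. By symmetry the last triple is not flat either.

Finally $\sigma_0=\sigma_n=\frac12\sum\alpha_k>0$, so the two end triples are not flat. ∎

**Lemma 6.** *There is a balanced coloring with $F_n=V_n$ for which all $2n+2$ shapes in (6) lie in $\mathbb U$.*

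*Proof.* Take the maximizer from Lemma 5. For $1\le k\le n$ put
$$\rho_k=\frac{\sin\gamma_k}{\sin\alpha_k},\qquad\kappa_k=\frac{\sin\beta_k}{\sin\alpha_k}.$$
Put $\rho_0=1/(2\cos\sigma_0)$ and $\rho_{n+1}=1/(2\cos\sigma_n)$. Then
$$\tfrac12dW_n=\sum_{k=1}^n\big(\log\rho_k\,(d\theta_{k-1}+d\theta_{k+1})-2\log\kappa_k\,d\theta_k\big)-\log\rho_0\,d\sigma_0-\log\rho_{n+1}\,d\sigma_n .$$
This vanishes at the maximizer. So $\rho_0=\rho_1$, $\rho_{n+1}=\rho_n$, and $\kappa_k^2=\rho_{k-1}\rho_{k+1}$ for $1\le k\le n$.

Set $a_k=b_k=\sqrt{\rho_k}\,e^{-i\theta_k}$ for $0\le k\le n+1$. For $1\le k\le n$,
$$a_k^2-a_{k-1}a_{k+1}=\frac{\sin(\alpha_k+\beta_k)e^{-i\beta_k}-\sin\beta_k\,e^{-i(\alpha_k+\beta_k)}}{\sin\alpha_k}=1.$$
Subtracting consecutive equations shows that $\tau=(a_{k-1}+a_{k+1})/a_k$ is independent of $k$. It is nonzero, because $a_0$ and $a_2$ both lie in the open lower half-plane.

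The shape $z_k=w_k$ has argument $\alpha_k$, and $z_k''=a_k^{-2}$ has argument $\beta_k$. Also $e_0=e^{i(\pi-2\sigma_0)}$ and $1/e_n=e^{i(\pi-2\sigma_n)}$. Hence all shapes lie in $\mathbb U$, and $F_n=W_n(\theta)=V_n$.

Finally $C_1=C_3=1$ and $|C_2|=2\rho_0\cos\sigma_0=1$, and likewise $|C_4|=1$. All $|Z_i|$ equal $1$, because $|a_0|=|a_1|$ and $|a_n|=|a_{n+1}|$. ∎

By Lemma 6 and (8), $V_n<V_{n+1}\le10v_{\rm tet}$. Together with the strictness of (10), this proves all assertions about the constants in Theorem 1.

## 5. The maximum of $F_n$ is attained at a balanced coloring

**Lemma 7.** *Let $n\ge3$. Then $\sup F_n$ is attained at a regular coloring. Near this coloring, in suitable holomorphic parameters ranging over an open subset of $\mathbb C^3$, the function $F_n$ is a positive linear combination of functions $D(\zeta_j)$. The $\zeta_j$ are holomorphic with values in $\mathbb U$, and three of them are local coordinates.*

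*Proof.* Take a sequence of generic colorings with $F_n\to\sup F_n\ge V_n$, normalized by $a_0=b_0=1$. We pass to subsequences freely, so that all shapes considered converge in $\mathbb{CP}^1$.

**The cases $n=3,4$.** For $n=3$ we use the eight terms of (6). For $n=4$ we use the nine terms of (7), and also the nine terms obtained by interchanging $a$ and $b$; then $F_4$ is the average of the two sums. In both cases the shapes include $e_0,1/e_n,z_1,w_1,z_n,w_n$.

By (11) there is $\varepsilon>0$ such that, at every generic coloring with $F_n>V_n-\varepsilon$, each of these terms is at least $\varepsilon$. All the shapes then lie in the compact set $\{D\ge\varepsilon\}\subset\mathbb U$.

The recurrence gives
$$rs=-1/e_0,\qquad\tau/r=1/z_1-e_0,\qquad\tau/s=1/w_1-e_0 .$$
The right sides have finite nonzero limits, since the last two limits have negative imaginary part. So $(\tau,r,s)$ converges in $(\mathbb C^*)^3$, and $e_0,z_1,w_1$ are local coordinates at the limit. The identities
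$$C_1=a_1b_1z_1''=a_nb_nz_n'',\qquad C_3=a_1b_1w_1'',\qquad C_2=a_1b_1(1-e_0),$$
$$a_{n+1}b_{n+1}=-a_nb_n/e_n,\qquad C_4=a_nb_n(1-1/e_n)$$
show that the limit is regular. By continuity it is a maximizer.

At all generic points near the limit, the shapes lie in $\{D\ge\varepsilon\}$. By Riemann's extension theorem they extend holomorphically to a neighborhood of the limit, with values in $\mathbb U$.

**The case $n\ge5$.** Write $\tau=\mu+\mu^{-1}$ and use $(\mu,r,s)$ as parameters. In (8), choose $f$ so that $\langle f,p_k\rangle=\mu^{-k}$. Put $\hat a_k=a_{k+1}-a_k/\mu$ and $\hat b_k=b_{k+1}-b_k/\mu$. By (9) and $d_3=-h^2d_1$,
$$\tau\langle f,u\rangle=-\mu^{-k}\hat a_k,\qquad\tau\langle f,d_1\rangle=-\mu^{1-k}\hat b_k,\qquad\langle f,d_3\rangle=-\mu^{-2}\langle f,d_1\rangle .$$
So the four tetrahedra of $G_k$ have shapes
$$R_k=\frac{\mu a_{k+1}}{a_k},\qquad S_k=\frac{\mu b_{k+1}}{b_k},\qquad P_k=\frac{b_{k+1}\hat a_k}{\mu a_k\hat b_k},\qquad Q_k=\frac{a_{k+1}\hat b_k}{\mu b_k\hat a_k}.$$
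They satisfy
$$R_k-1=\frac{\mu\hat a_k}{a_k},\quad S_k-1=\frac{\mu\hat b_k}{b_k},\quad P_k-1=\frac{C_1}{\mu a_k\hat b_k},\quad Q_k-1=\frac{C_3}{\mu b_k\hat a_k}. \tag{12}$$
Substitution gives, for every $k$,
$$R_k'P_kS_k''=S_k'Q_kR_k''=-\mu^{-2},\qquad R_kP_k'Q_k''=-\mu^2\frac{C_3}{C_1},\qquad S_kQ_k'P_k''=-\mu^2\frac{C_1}{C_3}, \tag{13}$$
$$R_kS_ke_k=-\mu^2,\qquad P_kQ_ke_k=-\mu^{-2}. \tag{14}$$

The ten shapes in (8) are $R_0,S_0,P_0,Q_0,e_0$ and the reciprocals of $R_n,S_n,P_n,Q_n,e_n$. We claim that all ten limits lie in $\mathbb U$. Since $\sup F_n\ge V_5>8.89>8v_{\rm tet}$, at most one limit lies outside $\mathbb U$. Suppose one does, and call it $\zeta$.

*Case 1: $\zeta$ is one of the eight shapes in $G_0-G_n$.* Divide each of the four products in (13) at $k=0$ by the same product at $k=n$. The parameters of $1/z$ are the reciprocals of the parameters of $z$. So we obtain four relations, each saying that a product of six parameters, from six different tetrahedra, equals $1$. Each of the $24$ parameters of the eight tetrahedra occurs exactly once.

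It follows that the three parameters of $\zeta$ are finite and nonzero. Since $\operatorname{Im}\zeta\le0$, they have arguments in $[-\pi,0]$ with sum $-\pi$. The $24$ arguments then sum to $7\pi-\pi=6\pi$.

In each of the four relations the sum of the arguments lies in $2\pi\mathbb Z$, so in one of them it is at most $0$. That relation involves $\zeta$, and its five positive angles sum to at most $\pi$. By (4),
$$\sup F_n\le10\Lambda(18^\circ)+4v_{\rm tet}<8.69,$$
a contradiction.

*Case 2: $\zeta$ is the limit of $e_0$.* (The case of $1/e_n$ is the same.) By (14),
$$e_0^2R_0S_0P_0Q_0=1,\qquad e_0R_0S_0\,e_n^{-1}R_n^{-1}S_n^{-1}=1.$$
So $\zeta$ is finite and nonzero. Write its argument as $-\delta$ with $0\le\delta\le\pi$.

If $\delta\le\pi/3$, the first relation gives four positive angles whose sum is at most $2\pi/3$ or at least $2\pi$. By (4),
$$\sup F_n\le\max\{8\Lambda(15^\circ),v_{\rm oct}\}+5v_{\rm tet}<8.75.$$
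If $\delta\ge\pi/3$, the second relation gives five positive angles whose sum is at most $\pi$ or at least $7\pi/3$. By (4),
$$\sup F_n\le10\max\{\Lambda(18^\circ),\Lambda(42^\circ)\}+4v_{\rm tet}<8.82.$$
Both are contradictions, and the claim follows.

Since $\mu^2=-R_0S_0e_0$, $r=R_0/\mu$ and $s=S_0/\mu$, the triple $(\mu,r,s)$ converges in $(\mathbb C^*)^3$. The functions $R_0,S_0,e_0$ are local coordinates at the limit.

A nonzero solution of (5) has no two consecutive zeros. As $R_n$ and $S_n$ have finite nonzero limits, $a_n,a_{n+1},b_n,b_{n+1}$ are therefore nonzero in the limit. By (12), $\hat a_k$ and $\hat b_k$ for $k=0,n$ are nonzero, and so are $C_1$ and $C_3$. Since $e_0,e_n\ne1$, so are $C_2$ and $C_4$.

Finally, suppose $\tau\to0$. Then in the limit $z_k=w_k=e_k=1/e_{k-1}$, and (6) tends to $0$, which is impossible. So the limit is regular, and the ten shapes are holomorphic near it with values in $\mathbb U$. ∎

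**Lemma 8.** *The maximizer in Lemma 7 is balanced.*

*Proof.* Near the maximizer choose branches of the logarithms, and define a holomorphic map to $\mathbb C^6$ by
$$Y=\big(\log Z_i,\ \log(C_i/C_4)\big)_{i=1,2,3}.$$
Let $\Omega$ be the standard symplectic form on $\mathbb R^6=(\mathbb R^2)^3$. By Lemma 7, $F_n$ is smooth near the maximizer. So Lemma 4 gives, throughout a neighborhood,
$$dF_n=\Omega(\operatorname{Re}Y,\operatorname{Im}dY). \tag{15}$$

Restrict to the complex line through the maximizer with direction $v\in\mathbb C^3\setminus\{0\}$ and coordinate $x+iy$. Let dots denote complex derivatives along this line. Then $\partial_xF_n=\Omega(\operatorname{Re}Y,\operatorname{Im}\dot Y)$ and $\partial_yF_n=\Omega(\operatorname{Re}Y,\operatorname{Re}\dot Y)$. On differentiating again, the terms containing $\ddot Y$ cancel, and
$$\Delta F_n=2\,\Omega(\operatorname{Re}\dot Y,\operatorname{Im}\dot Y).$$
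By Lemma 7 and (3), this Laplacian is strictly negative. Hence $\operatorname{Im}dY(v)\ne0$.

Thus the real-linear map $\operatorname{Im}dY:\mathbb C^3\to\mathbb R^6$ is injective, and therefore surjective. At the maximizer $dF_n=0$. So (15) and the nondegeneracy of $\Omega$ give $\operatorname{Re}Y=0$. Since $Z_1Z_2Z_3Z_4=1$, the coloring is balanced. ∎

## 6. A doubly periodic link

Place a small vertical twist of length $n$ at each point $(i,j)\in\mathbb Z^2$ with $i+j$ even. Join it by four edges to the twists at $(i\pm1,j\pm1)$. Use the handedness of Section 3 when $i$ and $j$ are even, and the opposite handedness when they are odd.

The resulting diagram $\mathcal P_n$ is alternating and invariant under $\Gamma=(2\mathbb Z)^2$. For $n=1$ it is the square weave. Let $M_n$ be the complement of the quotient link in $(\mathbb R^2/\Gamma)\times\mathbb R$. The quotient diagram has two twists.

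**Lemma 9.** *Every balanced coloring satisfies $2|F_n|\le v_{\rm tet}\|M_n\|$. Moreover, $M_n$ is hyperbolic of volume $2V_n$.*

*Proof.* Take a balanced coloring and normalize $u=\infty$. Consider one of the four outer edges of the twist, with fixed point $p$, lying between the regions colored $d_i$ and $d_j$. By regularity, $p,d_i,d_j$ are distinct points of $\mathbb C$, and they determine the parabolic on that edge. Since $\langle d_i,p\rangle=\langle d_j,p\rangle$, in the affine coordinate we have
$$\frac{d_j-p}{d_i-p}=\frac{C_i}{C_j}. \tag{16}$$
If $p,q$ are the fixed points on the two outer edges of the $i$-th region, in clockwise order, then
$$\frac{q-d_i}{p-d_i}=Z_i. \tag{17}$$

*The mirror twist.* Interchange $a$ and $b$, reflect the colored picture from left to right, and conjugate all colors. This gives a coloring of the twist of opposite handedness. A corner that had shape $z$ now has shape $1/\bar z$, so the volume is still $F_n$. Formulas (16) and (17) hold for it with $\bar C_i$ in place of $C_i$, and with $1/\bar Z_i=Z_i$.

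Rotate this colored twist by $\pi$ in the plane and put a copy at each odd site. Put a copy of the original colored twist at each even site. We are free to move the colors of each copy by a complex affine map.

*Matching along edges.* An edge of $\mathcal P_n$ joining two twists lies between regions numbered $i,j$ for one twist, and $j,i$ for the other. By (16), the two triples of points on this edge differ by an affine map exactly when $C_i/C_j=\bar C_j/\bar C_i$. This holds because $|C_i|=|C_j|$. The affine map is unique.

*Matching around regions.* Each region between the twists meets four twists, once in each of the positions $1,2,3,4$. The composite of the four affine maps around the region fixes the color of the region. By (17), its multiplier is $(Z_1Z_2Z_3Z_4)^{\pm1}=1$. So the composite is the identity.

Since the plane is simply connected, the copies fit together to a coloring of $\mathcal P_n$, uniquely up to one affine map. By uniqueness, the coloring is equivariant under a homomorphism $\Gamma\to\mathrm{Aff}(\mathbb C)$.

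The group $\pi_1M_n$ is the semidirect product of the Wirtinger group of $\mathcal P_n$ with $\Gamma$, where $\Gamma$ is the group of the upper end. We therefore obtain a representation of $\pi_1M_n$ with an equivariant map on ideal vertices. Its total signed volume is $2F_n$, so (F2) gives the first assertion.

*The hyperbolic structure.* Apply this construction to the coloring of Lemma 6. The two tetrahedra of a bigon surround an edge of degree two. We remove these pairs one at a time by 2–0 moves (see [S]). This is allowed because, at each step, the two opposite edges are distinct and the four outer faces are glued to side tetrahedra.

The result is an ideal triangulation of $M_n$ with all shapes in $\mathbb U$. The shapes come from an equivariant map on vertices, so their product around every edge is $1$. Every angle sum is thus a positive multiple of $2\pi$. All cusps are tori, so there are as many edges as tetrahedra, and the average angle sum is $2\pi$. Hence every angle sum is $2\pi$, and we have a hyperbolic structure of volume $2V_n$.

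It remains to check completeness.

- The cusps of the link components are complete, because their meridians are nontrivial parabolics.
- By (16), (17) and balance, the eight distances $|d_i-p|$ on the boundary of a twist are equal. Adjacent twists share two of these distances. So $\Gamma$ acts by Euclidean isometries, and the upper cusp is complete.
- The point reflection of $\mathbb R^3$ in $(\frac12,\frac12,0)$ exchanges the two twists and the two ends. It takes each tetrahedron to one with the same dihedral angles. So the lower cusp is complete too. ∎

**Proposition 10.** *Every coloring of a twist of length $n$ has volume at most $V_n$ in absolute value.*

*Proof.* For $n\ge3$, Lemmas 7 and 8 show that $\sup|F_n|$ is attained at a balanced coloring. By Lemma 9 it is at most $\frac12\operatorname{Vol}(M_n)=V_n$.

For $n=2$, (6) has six terms, and $V_2=6v_{\rm tet}$.

For $n=1$, the four shapes in (6) have product $1$. If all lie in $\mathbb U$, their arguments sum to $2\pi$, and (4) gives $F_1\le v_{\rm oct}$. Otherwise $F_1\le3v_{\rm tet}<v_{\rm oct}$. ∎

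## 7. The upper bounds

**Proof of Theorem 1.** Let $T_1,\dots,T_t$ be the twists, in any order. Color the edges by the holonomy representation. By (F1), $\operatorname{Vol}(S^3-K)$ is the absolute value of the sum of the volumes of the colored twists, and we may choose $u$ and one region color freely.

In the notation of Section 3 for $T_1$, choose $u=d_1=f$, a fixed point of $h$. If $\tau=0$, choose $u=d_1=p_0$ instead. In both cases $d_3=u$, so all side terms of $T_1$ vanish.

If $\tau=0$, the end terms vanish too. Otherwise $h^n$ takes $(u,d_2,p_0,p_1)$ to $(u,d_4,p_n,p_{n+1})$, so the two end terms cancel. Thus $T_1$ contributes $0$.

By Proposition 10, every other $T_j$ contributes at most $V_{n_j}$ in absolute value. Take $T_1$ to be a longest twist. ∎

**Proof of Corollary 3.** Take a reduced, twist-reduced alternating diagram. By [DT1, Proposition 3.1], it has $t$ twist regions, of which $g$ have length at least $2$. By the Kauffman–Murasugi–Thistlethwaite theorem, it has $c$ crossings. So these $g$ regions have mean length $(c-t+g)/g$, and omitting a longest one does not raise the mean.

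The function $\widehat V$ is concave and bounded below, hence nondecreasing. Theorem 1 and Jensen's inequality now give the bound.

For each $m$, the affine function $V_m+(10v_{\rm tet}-V_m)x/m$ majorizes the sequence $V_n$. Taking $m>x$ gives $\widehat V(x)<10v_{\rm tet}$. ∎

### A sharper additive term

The choice of $u$ above also flattens tetrahedra in the neighbors of $T_1$, as in the collapsing arguments of [L, A]. For $j\ne1$, let $m_j$ count the incidences of $T_j$ with the two side regions of $T_1$. An end of $T_j$ counts $1$ and a side counts $2$. If $n_j=1$, each of its corners counts $1$. Put
$$\nu_1=3,\qquad\nu_2=6,\qquad\nu_3=8,\qquad\nu_4=9,\qquad\nu_n=10\quad(n\ge5).$$

**Theorem 11.** *In the setting of Theorem 1, for any choice of $T_1$,*
$$\operatorname{Vol}(S^3-K)\le\sum_{j\ne1,\ m_j=0}V_{n_j}+\sum_{j\ne1,\ m_j>0}\min\{V_{n_j},(\nu_{n_j}-m_j)v_{\rm tet}\}. \tag{18}$$
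*Suppose further that the diagram is prime and that the $T_j$ are its twist regions.*

*(a) If (1) applies and some $n_j\ge3$, then for a longest $T_1$ the right side of (18) is strictly smaller than that of (1).*

*(b) If $t\ge5$, then for some $T_1$ the right side of (18) is at most the Egorov–Vesnin bound $10v_{\rm tet}(t-1.4)$.*

*Proof.* Both side regions of $T_1$ have color $u$, and a tetrahedron with a repeated vertex has volume $0$. Let $m_j>0$. We count the surviving terms in the volume of $T_j$.

- For $n_j=2,3$, use (6).
- For $n_j=4$, use (7) if only ends are involved, and (6) otherwise.
- For $n_j\ge5$, use (8).

In each case at most $\nu_{n_j}-m_j$ terms survive.

For $n_j=1$, apply $x_1^{-1}$ to the right and bottom tetrahedra. The volume becomes the sum of $[y,y',p_0,p_1]$ over the edges $yy'$ of the closed quadrilateral $d_1,u,d_2,x_1^{-1}u$. The checkerboard coloring shows that $m_j\le2$. If one edge of the quadrilateral collapses, (2) reduces the sum to two terms. If two collapse, the sum is $0$. This proves (18).

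(a) The values of $A_n$ give $(\nu_n-m)v_{\rm tet}\le A_n-0.75m$ for all $n,m\ge1$. The tightest case is $A_3-7v_{\rm tet}=0.7503\ldots$. Also $a-A_{n_1}<2.24$ in (1). So it suffices to show that $\sum m_j\ge3$.

By primeness, each side region of $T_1$ has a corner outside $T_1$. If $\sum m_j=2$, each has exactly one. If these two corners are at the same crossing, then $t=2$. Otherwise a simple closed curve through the two crossings and the two end regions of $T_1$ encloses just $T_1$. Since the diagram is twist-reduced, the other side of this curve is a chain of bigons, and again $t=2$. But (1) assumes $t\ge3$.

(b) If some twist has length at most $2$, take $T_1$ to be another twist and use $V_2=6v_{\rm tet}$. Otherwise it suffices to find $T_1$ with $\sum m_j\ge4$. Suppose there is none.

There are $t+2$ regions outside the twists. Define the *size* of such a region as its number of ends plus twice its number of sides. The two side regions of any twist have sizes at least $3$, by primeness, and their sizes sum to at most $7$.

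Let $k$ be the number of side regions of size $3$. Each contains exactly one side, so $k\ge t$. The other $2t-k$ sides lie in regions of size $4$, at most two in each. Thus $2t-k\le2(t+2-k)$. This gives $t\le k\le4$, a contradiction. ∎

## 8. Optimality: proof of Theorem 2

**Step 1: a diagram on the sphere.** Let $N$ be large and even. The half-turns about the points of $(1,0)+N\mathbb Z^2$, which are centers of regions, preserve $\mathcal P_n$. The quotient of the plane by the group they generate is a sphere with four cone points.

This sphere carries a connected alternating diagram, made of $N^2$ twists of length $n$, of a link $J\subset S^2\times(-\frac12,\frac12)\subset S^3$. Two regions share at most one edge, so the diagram is prime.

Consider the double cover of $\big(S^2\times(-\frac12,\frac12)\big)-J$ branched over the four vertical lines through the cone points. It is the cover $\widetilde M$ of $M_n$ corresponding to the lattice $(2N\mathbb Z)^2$. By Lemma 9, it is hyperbolic of volume $2N^2V_n$.

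**Step 2: closing the ends.** Join the cone points in pairs by two disjoint arcs $\lambda_1,\lambda_2$. Let $\lambda_3$ be an arc from an endpoint of $\lambda_1$ to an endpoint of $\lambda_2$, otherwise disjoint from them. Choose all three arcs to avoid the twists and to cross $O(N)$ edges.

Let $B$ be the two-component link $\partial\big((\lambda_1\cup\lambda_2)\times[-2,2]\big)$. Let $O_\pm$ be the boundary of a thin neighborhood of $\lambda_3$ in $S^2\times\{\pm1\}$. Put $J'=J\cup B\cup O_+\cup O_-$.

The $1/k$ Dehn fillings on $O_\pm$ turn $J'$ into a link $J\cup B_k$. Here $B_k$ is obtained from $B$ by inserting $k$ full twists above $J$ and $k$ full twists below $J$.

The double cover of $S^3-J$ branched over $B_k$ is a Dehn filling $\widetilde M_k$ of the upper and lower cusps of $\widetilde M$. At each of these cusps, distinct values of $k$ give distinct slopes. By Thurston's hyperbolic Dehn surgery theorem [T], $\widetilde M_k$ is hyperbolic for large $k$, and $\operatorname{Vol}(\widetilde M_k)\to2N^2V_n$.

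The manifold $\widetilde M_k$ is also a Dehn filling of a double cover of $S^3-(J\cup B_k)$. Therefore
$$\|S^3-J'\|\ge\|S^3-(J\cup B_k)\|\ge\tfrac12\|\widetilde M_k\|.$$
Letting $k\to\infty$ gives
$$v_{\rm tet}\|S^3-J'\|\ge N^2V_n. \tag{19}$$

**Step 3: making the diagram alternating.** After a small isotopy, each of the four added components projects to a simple closed curve bounding a thin disc disjoint from the twists. These components add $O(N)$ crossings.

In a checkerboard shading, each crossing has one of two types, and a connected diagram is alternating exactly when all types agree. The added curves change the shading only inside the thin discs. So all crossings of the original twists still have the same type.

Around each crossing of the other type, draw a small circle in the projection sphere. This reverses the shading inside the circle, and so corrects the type of that crossing. Make the circle a new link component, and choose its four crossings to have the correct type. (Adding components to make a diagram alternating is an idea that also appears in [B].)

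We obtain an alternating link $K_N\supset J'$ whose diagram has $nN^2+O(N)$ crossings. Deleting components is a Dehn filling, so (19) holds for $K_N$.

The diagram is prime. To see this, add to a connected prime projection a simple closed curve that crosses at least two of its edges. Suppose a circle meets the union in exactly two points. Either both points lie on the new curve, or both lie on the old projection.

- In the first case, the old projection lies on one side of the circle, and the other side has no crossings.
- In the second case, one side contains only a subarc of one old edge. The new curve must lie on the other side, since it meets two edges. Again one side has no crossings.

Every curve we added is of this kind, so primeness is preserved at each step.

By Menasco [M], a link with a connected prime alternating diagram is a torus link or is hyperbolic. The simplicial volume of $S^3-K_N$ is positive. Hence $K_N$ is hyperbolic, and $\operatorname{Vol}(S^3-K_N)\ge N^2V_n$.

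**Step 4: making the diagram twist-reduced.** Partition the crossings into the $N^2$ original twists and $O(N)$ single crossings. Flypes turn the diagram into a prime, twist-reduced alternating diagram whose twist regions are unions of these parts (see [L] and [GF, Appendix]). Suppose the number of parts drops by $m$.

For all $i,j\ge1$ we have $V_{i+j}\le V_i+V_j-\frac12$. For $i+j\le3$, this follows from the values of $V_1,V_2$ and from $V_3<A_3$. For $i+j\ge4$, it follows from $V_i+V_j>11$ and $V_{i+j}<10v_{\rm tet}$.

Applying Theorem 1 to the new diagram gives
$$N^2V_n\le N^2V_n+O(N)-m/2.$$
Hence $m=O(N)$. So all but $O(N)$ of the original twists are twist regions of the new diagram. This proves the first assertion of Theorem 2.

If $\phi(m)=O(m)$, then $\sum_j\phi(n_j)=N^2\phi(n)+O(N)$ for these diagrams. Dividing the assumed bound by $N^2$ and letting $N\to\infty$ gives $\phi(n)\ge V_n$. ∎
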